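\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\trace}{{\mathrm{Tr}\,}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Weights for Maximal Regularity]{A Characterization of the Weights for
Maximal $L^p$ Regularity of Nonautonomous Ornstein-Uhlenbeck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the weights $w$ for which the backward Cauchy problem for a
nondegenerate nonautonomous Ornstein-Uhlenbeck operator has maximal regularity
in $L^p(w)$, $1<p<\infty$. They are described by a Muckenhoupt condition with
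a time lag and a sharp Gaussian factor. The characterization extends to
diffusion matrices that are uniformly continuous in space. As an application,
we obtain maximal regularity with respect to every evolution system of measures
of a second diffusion, provided that the noise covariance of the equation stays
uniformly below $p$ times that of this diffusion. The factor $p$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A linear stochastic differential equation in $\R^n$ with time dependent
coefficients gives rise to a parabolic Ornstein-Uhlenbeck operator
\begin{equation}\label{G}
\cG u=\partial_tu+\frac12\trace\big(a(t)\D_x^2u\big)
+\langle A(t)x+f(t),\D_xu\rangle ,
\end{equation}
where $a(t)$ is the covariance of the noise, and to the backward Cauchy problem
\begin{equation}\label{cp}
\left\{\begin{array}{l}
\cG u(t,x)=h(t,x),\quad t\in(T_1,T_2),\ x\in\R^n,\\[2mm]
u(T_2,x)=0,\quad x\in\R^n .
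\end{array}\right.
\end{equation}
Whether $\D_x^2u$ is as integrable as $h$ depends on the measure that is used.
Two families of measures are known to work, for apparently unrelated reasons.

The first family comes from the stochastic equation. In the autonomous case it
consists of the Gaussian invariant measure, see \cite{Lun97} for $p=2$ and
\cite{MPRS02} for $1<p<\infty$. In the nonautonomous case its place is taken by
an \emph{evolution system of measures}, that is a family of probability
measures $\mu_t$ such that
\begin{equation}\label{esm}
\int_{\R^n}P_{s,t}\varphi\dd\mu_s=\int_{\R^n}\varphi\dd\mu_t,
\quad s<t,\ \varphi\in C_b(\R^n),
\end{equation}
where $P_{s,t}$ is the transition evolution operator. Geissert and Lunardi
\cite{GL08} proved maximal $L^2$ regularity with respect to
$\mu_t({\rm d}x)\dd t$ for a distinguished Gaussian system, and their result
was extended to $L^p$ in \cite{GLS10}. Recently Long and Zhao \cite{LZ26}
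studied the $L^2$ estimate with respect to the marginals of a diffusion whose
covariance may differ from that of the equation, and found that it holds for
some pairs of covariances and fails for others.

The second family comes from harmonic analysis. For bounded drifts, maximal
regularity holds with respect to all parabolic Muckenhoupt $A_p$ weights, see
e.g.\ \cite{DK18}. These weights are doubling, while Gaussian densities are
not.

Here we give a necessary and sufficient condition on a weight for maximal
$L^p$ regularity. It explains both families, and to our knowledge it is new
even for the heat operator.

We fix a bounded interval $I=(T_1,T_2)$ and $p\in(1,\infty)$, and we set
$\Sigma=I\times\R^n$, $p'=p/(p-1)$. The coefficients $A$, $f$ are bounded and
measurable. The matrix $a$ is measurable and symmetric, and for some
$\mu_0\in(0,1]$
\begin{equation}\label{ell}
\mu_0|\xi|^2\le\langle a\xi,\xi\rangle\le\mu_0^{-1}|\xi|^2,\quad \xi\in\R^n .
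\end{equation}
A \emph{weight} is a measurable function with $0<w<\infty$ a.e. We write
$$\sigma=w^{-1/(p-1)},\qquad w(E)=\int_Ew\dd t\dd x .$$
For each $h\in L^2(\Sigma)$, problem \eqref{cp} has a unique solution with
$u,\D_xu,\D_x^2u\in L^2(\Sigma)$ (see Section 2). We say that $\cG$ has
\emph{maximal $L^p(w)$ regularity} if there is $C>0$ such that
\begin{equation}\label{mr}
\|\D_x^2u\|_{L^p(w)}\le C\|h\|_{L^p(w)},\quad h\in L^2(\Sigma).
\end{equation}

Let $U(t,s)$ be the evolution family generated by $A(\cdot)$, and let
$\phi_{t,s}$ be the flow of the vector field $A(t)x+f(t)$. For $z=(s,x)$ and
$z'=(t,y)$ with $s<t$, the transition density is
\begin{equation}\label{rho}
\rho(z,z')=(2\pi)^{-n/2}(\det Q)^{-1/2}e^{-S(z,z')},
\end{equation}
where
\begin{equation}\label{S}
S(z,z')=\frac12\big|Q^{-1/2}(y-\phi_{t,s}(x))\big|^2,\qquad
Q=\int_s^tU(t,r)a(r)U^*(t,r)\dd r .
\end{equation}
We use cylinders that follow the flow,
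$$C_r(z)=\{(s_1,x_1)\in\Sigma:\ |s_1-s|<r^2,\ |x_1-\phi_{s_1,s}(x)|<r\}.$$

\begin{theorem}\label{main1}
Let $w$ be a weight on $\Sigma$. The operator $\cG$ has maximal $L^p(w)$
regularity if and only if there are $\theta\in(0,1)$, $\delta\in(0,1/2]$ and
$K>0$ such that
\begin{equation}\label{Ap}
w(C_r(z))^{1/p}\,\sigma(C_r(z'))^{1/p'}\le K(t-s)^{1+n/2}e^{\theta S(z,z')},
\quad r=\delta\sqrt{t-s},
\end{equation}
for all $z=(s,x)$, $z'=(t,y)\in\Sigma$ with $s<t$.

If $A=0$ and $f=0$, the constant in \eqref{mr} depends only on
$n,p,\mu_0,\theta,\delta,K$. Conversely, $\theta,\delta,K$ depend only on
$n,p,\mu_0,C$. In particular they do not depend on $I$.
\end{theorem}

For $\partial_t+\frac12\Delta$ we have $S=|y-x|^2/(2(t-s))$. A parabolic $A_p$
weight satisfies \eqref{Ap} with a power of $1+S$ in place of the exponential.
Condition \eqref{Ap} is weaker in two ways: $w$ is compared only with its later
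values, and the comparison may deteriorate almost as fast as the transition
density decays. The restriction $\theta<1$ cannot be relaxed to $\theta\le1$.

Conditions that respect the direction of time were introduced on the real line
by Sawyer \cite{Saw86}, and they were applied to one-sided singular integrals
in \cite{AFM97}. Kinnunen and Saari \cite{KS16} introduced parabolic
Muckenhoupt weights with a time lag and characterized them by a maximal
operator, see also \cite{KM24}. Their condition does not see the size of the
diffusion, and it is not sufficient for \eqref{mr}. In Corollary \ref{lag} we
show that a time lag condition of this kind characterizes the weights for which
$\partial_t+\kappa\Delta$ has maximal regularity for \emph{some} $\kappa>0$.

Next we let $a=a(t,x)$ in \eqref{G}. We assume that \eqref{ell} holds and that
$a$ is uniformly continuous in $x$, uniformly with respect to $t$. The function
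$S$ is defined by \eqref{S}, with $a(r,\phi_{r,s}(x))$ in place of $a(r)$. We
denote by $W^{1,2}_q$ the usual parabolic Sobolev spaces.

\begin{theorem}\label{main2}
Under these assumptions, $\cG$ has maximal $L^p(w)$ regularity if and only if
there are $\theta\in(0,1)$, $\delta\in(0,1/2]$ and $K,r_0>0$ such that
\eqref{Ap} holds for all $z,z'\in\Sigma$ with
\begin{equation}\label{loc}
0<t-s\le r_0^2,\qquad |y-\phi_{t,s}(x)|\le r_0 .
\end{equation}
In this case, for every bounded measurable $b:\Sigma\to\R^n$ and every
$h\in L^p(w)$ there is a unique
$u\in W^{1,2}_{1,{\rm loc}}((T_1,T_2]\times\R^n)$ such that
$$u,\ \D_xu,\ \D_x^2u\in L^p(w),\qquad \cG u+\langle b,\D_xu\rangle=h,\qquad
u(T_2,\cdot)=0 .$$
It satisfies
\begin{equation}\label{full}
\sum_{m=0}^2\|\D_x^mu\|_{L^p(w)}\le C\|h\|_{L^p(w)},
\end{equation}
where $C$ depends on $w$ only through $\theta,\delta,K,r_0$.
\end{theorem}

We apply this criterion to evolution systems of measures. Consider the
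diffusion
\begin{equation}\label{sde}
{\rm d}X_t=\big(A(t)X_t+f(t)+\tilde b(t,X_t)\big)\dd t
+\tilde a(t,X_t)^{1/2}\dd W_t,
\end{equation}
where $\tilde b$ is bounded and measurable, and $\tilde a$ is measurable,
symmetric, satisfies \eqref{ell} and is H\"older continuous in $x$, uniformly
with respect to $t$. Let $(\mu_t)_{t\in I}$ be any evolution system of measures
for \eqref{sde}, for instance the laws of a solution with an arbitrary initial
distribution. Then $\mu_t({\rm d}x)\dd t$ has a positive density $w$.

\begin{theorem}\label{main3}
Let $\cG$ be as in Theorem \ref{main2}.
\begin{enumerate}
\item[(a)] If $a\le\vartheta p\,\tilde a$ for some $\vartheta<1$, then $\cG$
has maximal $L^p(w)$ regularity, and the constant in \eqref{full} does not
depend on the evolution system. In particular this holds for every
$p\in(1,\infty)$ if $a=\tilde a$.
\item[(b)] Assume that $a$, $\tilde a$ do not depend on $x$, that $\tilde b=0$
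and that the $\mu_t$ are Gaussian. If $\cG$ has maximal $L^p(w)$ regularity,
then $a\le\vartheta p\,\tilde a$ a.e.\ in $I$ for some $\vartheta<1$.
\end{enumerate}
\end{theorem}

Thus the Gaussian measure of \cite{GL08} remains admissible when the noise
covariance of the equation is multiplied by $\kappa>0$ exactly for $\kappa<p$.
For $p=2$, statement (a) is contained in \cite{LZ26} when the drift is bounded,
$a$ is uniformly continuous in $(t,x)$, and $\tilde a$ is Lipschitz in $x$ with
a Dini type modulus in $t$. That paper also shows that the statement fails for
merely measurable $a$, and it computes optimal $L^2$ constants on short
intervals. We do not address optimal constants, and ours depend on $n$.

For the sufficiency of \eqref{Ap} we cut $\rho$ along the level sets of $S$.
The piece where $S$ is close to $k$ gives a singular integral of size about
$e^{-k}$. A variant of the good-$\lambda$ argument of Coifman and Fefferman
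\cite{CF74} bounds it by a maximal function that involves only the cylinders
seen by that piece. The norm of this maximal function in $L^p(w)$ is about
$e^{\theta k}$, so that the pieces can be summed. For the necessity we observe
that \eqref{mr} survives a small increase of the noise. Testing it on the
kernel of the perturbed operator gives an exponent $\theta$ strictly smaller
than $1$.

Section 2 contains some reductions and the reverse H\"older inequalities that
follow from \eqref{Ap}. The maximal functions and the singular integrals are
estimated in Section 3. Theorems \ref{main1}, \ref{main2} and \ref{main3} are
proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries and notation, reverse H\"older inequalities}

We begin by removing the linear drift. Set $U_t=U(t,T_1)$ and
$v(t,x)=u(t,\phi_{t,T_1}(x))$. Then $\cG u$ is transformed into
$$\partial_tv+\frac12\trace(\hat a\,\D_x^2v),\qquad
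\hat a(t,x)=U_t^{-1}a(t,\phi_{t,T_1}(x))(U_t^*)^{-1}.$$
Since $U_t$ and $U_t^{-1}$ are bounded on $I$, the assumptions on
$a,b,\tilde a,\tilde b$ are preserved and the norms change by bounded factors.
A cylinder of radius $r$ is transformed into a set that lies between two
concentric cylinders with radii comparable to $r$. The function $S$ is
unchanged, and so are the inequalities between $a$ and $\tilde a$. Moreover,
\eqref{Ap} remains true when $\delta$ is decreased. Therefore we may and do
assume from now on that
$$A=0,\qquad f=0 .$$

We endow $\R^{1+n}$ with the distance
$d(z,z')=\max\{|t-s|^{1/2},|y-x|\}$. From now on $C_r(z)$ is the whole open
ball of this distance, and in $w(E)$, $\sigma(E)$ we integrate over the part of
$E$ where $w$ is defined. We write $\Lambda C_r(z)=C_{\Lambda r}(z)$ and
$\tau=t-s$. The Lebesgue average of $h$ over $E$ is $\av{h}_E$, and $M$ is the
Hardy-Littlewood maximal operator associated with $d$. We extend $a$ by the
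identity matrix for $t\notin I$.

We shall use the following unweighted result of Krylov \cite{Kry07}. Let $a$ be
as in Theorem \ref{main2}, let $b$ be bounded and let $1<q<\infty$. For each
$h\in L^q(\Sigma)$ there is a unique $u\in W^{1,2}_q(\Sigma)$ such that
$\cG u+\langle b,\D_xu\rangle=h$ and $u(T_2,\cdot)=0$, and
$\|u\|_{W^{1,2}_q}\le c\|h\|_{L^q}$. If $h$ belongs to two such spaces the
solutions coincide, by the method of continuity in their intersection. If
$a=a(t)$ and $b=0$, then
\begin{equation}\label{sol}
u(z)=-\int_{\{s<t<T_2\}}\rho(z,z')h(z')\dd z' .
\end{equation}

In the rest of this section and in the next one we assume that $a=a(t)$. Then
$Q=\int_s^ta(r)\dd r$ and
\begin{equation}\label{Sequiv}
\frac{\mu_0|y-x|^2}{2\tau}\le S(z,z')\le\frac{|y-x|^2}{2\mu_0\tau}.
\end{equation}

\begin{lemma}\label{stab}
There is $c_0=c_0(\mu_0)\ge2$ with the following property. Let
$0<\eta\le1/c_0$, $r=\eta\sqrt\tau$, $\zeta=(s_1,x_1)\in C_r(z)$ and
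$\zeta'=(t_1,y_1)\in C_r(z')$. Then $\tau/2\le t_1-s_1\le2\tau$ and
$$|S(\zeta,\zeta')-S(z,z')|\le c_0\eta\,(1+S(z,z')).$$
\end{lemma}
\begin{proof}
We have $|(t_1-s_1)-\tau|\le2\eta^2\tau$. The matrix
$Q_1=\int_{s_1}^{t_1}a$ satisfies $\|Q_1-Q\|\le2\eta^2\tau/\mu_0$, so that
\begin{equation}\label{pertQ}
\|Q_1^{-1}-Q^{-1}\|\le c\,\eta^2/\tau,\qquad
|(y_1-x_1)-(y-x)|\le2\eta\sqrt\tau .
\end{equation}
Hence the difference is at most $c\eta(1+|y-x|^2/\tau)$, and we use
\eqref{Sequiv}.
\end{proof}

For the proof of Theorem \ref{main2} we need a localized setting. Let
$\Sigma_0=I\times\Omega$, where $\Omega$ is either $\R^n$ or an open ball of
radius at least $|I|^{1/2}$. Until the end of Section 3, $w$ is a weight on
$\Sigma_0$ that satisfies \eqref{Ap} for all $z,z'\in\Sigma_0$ with $s<t$, and
the constants depend only on $n,p,\mu_0,\theta,\delta,K$.

\begin{lemma}\label{trunc}
For $N\ge1$ let $w_N=\min\{\max\{w,1/N\},N\}$. If $w$ satisfies \eqref{Ap} at a
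pair $(z,z')$, then so does $w_N$, with $K$ replaced by $2K+c(n)$.
\end{lemma}
\begin{proof}
Let $C=C_r(z)$, $C'=C_r(z')$ and $\sigma_N=w_N^{1-p'}$. We have
$$w_N\le\min\{N,\,w+N^{-1}\},\qquad
\sigma_N\le\min\{N^{p'-1},\,\sigma+N^{1-p'}\}.$$
If $w_N(C)\le2|C|/N$ or $\sigma_N(C')\le2N^{1-p'}|C'|$, then
$w_N(C)^{1/p}\sigma_N(C')^{1/p'}\le2|C|$. Otherwise $w_N(C)\le2w(C)$ and
$\sigma_N(C')\le2\sigma(C')$.
\end{proof}

Lemma \ref{trunc} will be used in the following way. Suppose that an estimate
$\|\D_x^mu\|_{L^p(w)}\le c\|h\|_{L^p(w)}$ has been proved when
\begin{equation}\label{bdd}
N^{-1}\le w\le N,\qquad h\ \text{is bounded with bounded support},
\end{equation}
with $c$ depending on $w$ only through the constants in \eqref{Ap}. Then it
holds for general $w$ and for all $h\in L^q$, $1<q<\infty$. Indeed, let $h_j$
be the product of $h$ and the indicator function of
$\{|h|\le j,\ |x|\le j,\ w\ge1/j\}$. For $N\ge j$ we have
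$\|h_j\|_{L^p(w_N)}\le\|h\|_{L^p(w)}$. We apply the estimate to $w_N$ and
$h_j$, and we use Fatou's lemma twice: first as $N\to\infty$, and then as
$j\to\infty$, when the solutions converge in $W^{1,2}_q$.

So we assume that $N^{-1}\le w\le N$, and we extend $w$ and $\sigma$ to
$\R^{1+n}$ in two different ways:
$$W=w\,1_{\Sigma_0}+N\,1_{\{s\ge T_2\}},\qquad
V=\sigma\,1_{\Sigma_0}+N^{p'-1}\,1_{\{s\le T_1\}} .$$

\begin{lemma}\label{rhi}
There are $\theta_1\in(0,1)$, $\delta_1,\eps,c>0$ and $\Lambda\ge5$,
independent of $N$, such that the following statements hold.
\begin{enumerate}
\item[(a)] For all $z,z'\in\R^{1+n}$ with $s<t$ and for $r=\delta_1\sqrt\tau$,
$$W(C_r(z))^{1/p}\,V(C_r(z'))^{1/p'}\le c\,\tau^{1+n/2}e^{\theta_1S(z,z')}.$$
\item[(b)] For every cylinder $C$,
$$\av{W^{1+\eps}}_C^{1/(1+\eps)}\le c\av{W}_{\Lambda C},\qquad
\av{V^{1+\eps}}_C^{1/(1+\eps)}\le c\av{V}_{\Lambda C}.$$
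\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $\delta_1\le\min\{\delta/3,1/c_0\}$ such that
$\theta_1:=\theta(1+c_0\delta_1)<1$. Every point of $C'=C_r(z')$ is later than
every point of $C=C_r(z)$. If $C$ meets $\{s\ge T_2\}$ then $V(C')=0$, and if
$C'$ meets $\{s\le T_1\}$ then $W(C)=0$. In the remaining case the product
vanishes unless there are $\zeta\in C\cap\Sigma_0$ and
$\zeta'\in C'\cap\Sigma_0$. Then $C\subset C_{2r}(\zeta)$,
$C'\subset C_{2r}(\zeta')$ and $2r\le\delta\sqrt{\tau/2}$. The claim follows
from \eqref{Ap} at $(\zeta,\zeta')$ and from Lemma \ref{stab}.

(b) Let $L=4/\delta$. We first show that every cylinder $C=C_r(z)$ satisfies
\begin{equation}\label{half}
\av{W}_C\le c\av{W^{1/2}}_{2LC}^2 .
\end{equation}
If $LC$ meets $\{s\ge T_2\}$, then $W$ equals its maximum $N$ on a fixed
fraction of $2LC$, and \eqref{half} is clear. Otherwise we may assume that $C$
contains a point $\zeta=(s_1,x_1)\in\Sigma_0$, because if not $W(C)=0$. Set
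$\zeta'=(s_1+4r^2/\delta^2,x_1)$. The cylinder $C_{2r}(\zeta')$ is contained in
$LC$ and is later than $\zeta$, so it lies in $I\times\R^n$. Hence
$2r\le|I|^{1/2}$, and the set $E=C_{2r}(\zeta')\cap\Sigma_0$ has measure
comparable to $r^{n+2}$. Since $S(\zeta,\zeta')=0$, \eqref{Ap} and Jensen's
inequality give
$$\av{W}_C\le c\av{\sigma}_E^{1-p}\le c\av{w^{1/2}}_E^2 ,$$
which implies \eqref{half}.

Now we use Gehring's lemma in doubling metric measure spaces
\cite[Theorem 3.22]{BB11}. It states that if $F\ge0$ satisfies
$\av{F^2}_C^{1/2}\le c\av{F}_{\lambda C}$ for all balls $C$, then
$\av{F^q}_C^{1/q}\le c'\av{F}_{2\lambda C}$, where $q>2$ and $c'$ depend only
on $c$, $\lambda$ and the doubling constant. Taking $F=W^{1/2}$ we get the
inequality for $W$. The proof for $V$ is the same, with the direction of time
reversed and with the roles of $(w,p)$ and $(\sigma,p')$ exchanged.
\end{proof}

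\section{Estimates for maximal functions and singular integrals}

We keep the notation of Lemma \ref{rhi}. We assume \eqref{bdd}, with $h=0$
outside $\Sigma_0$. Fix $\eta>0$ such that
\begin{equation}\label{eta}
\eta\le\min\{\delta_1/\Lambda,\,1/c_0\},\qquad \theta_1(1+c_0\eta)<1 .
\end{equation}
For $R\ge1$ and $z\in\R^{1+n}$ we define
$$M_Rh(z)=\sup\big\{\av{|h|}_{C_{\eta\sqrt{t-s}}(z')}:\ t>s,\ S(z,z')<R\big\}.$$
This function is lower semicontinuous. For $\ell>0$, the set of all $z'$ with
$\ell<t-s\le2\ell$ and $S(z,z')<R$ is covered by $cR^{n/2}$ cylinders of radius
$\eta\sqrt\ell$ centered in it. Therefore
\begin{equation}\label{slab}
\int_{\{\ell<t-s\le2\ell,\ S(z,z')<R\}}|h(z')|\dd z'
\le cR^{n/2}\ell^{1+n/2}M_Rh(z).
\end{equation}

In the next proof the higher integrability of $V$ is used as in the two-weight
inequalities of Neugebauer \cite{Neu83}.

\begin{lemma}\label{max}
There are $c,l>0$ such that
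$$\|M_Rh\|_{L^p(W)}\le cR^{l}e^{\theta_1R}\|h\|_{L^p(w)},\quad R\ge1 .$$
\end{lemma}
\begin{proof}
Choose $1<q_0<q<p$ so close to $p$ that $(p-1)q_0'/q\le1+\eps$, and set
$F=|h|^{q_0}w^{q_0/q}$. Let $S(z,z')<R$, $r=\eta\sqrt\tau$, $C=C_r(z)$ and
$C'=C_r(z')$. By H\"older's inequality and Lemma \ref{rhi}(b),
$$\av{|h|}_{C'}^q\le\av{F}_{C'}^{q/q_0}\av{V^{(p-1)q_0'/q}}_{C'}^{q/q_0'}
\le c\av{F}_{C'}^{q/q_0}\av{V}_{\Lambda C'}^{p-1}.$$
Since $5\le\Lambda$ and $\Lambda\eta\le\delta_1$, Lemma \ref{rhi}(a) yields
$$W(5C)\av{|h|}_{C'}^q\le c\,e^{p\theta_1R}|C|\av{F}_{C'}^{q/q_0}.$$
By \eqref{Sequiv}, $C'$ lies within distance $cR^{1/2}r$ of each point of $C$,
so that $\av{F}_{C'}\le cR^{1+n/2}MF$ on $C$. Hence, for a suitable $l$,
\begin{equation}\label{one}
W(5C)\av{|h|}_{C'}^q\le cR^{pl}e^{p\theta_1R}\int_C(MF)^{q/q_0}.
\end{equation}
Each point of $\{M_Rh>\lambda\}$ is the center of such a cylinder $C$ with
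$\av{|h|}_{C'}>\lambda$. The radii are bounded because $h\in L^1$. By the
Vitali covering lemma there is a disjoint subfamily whose dilates $5C$ cover
$\{M_Rh>\lambda\}$. We sum \eqref{one} over it and use the boundedness of $M$
in $L^{q/q_0}$, obtaining
$$\lambda^qW(\{M_Rh>\lambda\})\le cR^{pl}e^{p\theta_1R}\int|h|^qw .$$
Finally, $\{M_Rh>2\lambda\}\subset\{M_R(h1_{\{|h|>\lambda\}})>\lambda\}$. We
apply the last inequality to $h1_{\{|h|>\lambda\}}$, multiply by
$\lambda^{p-q-1}$ and integrate over $\lambda>0$.
\end{proof}

Choose $\chi\in C_c^\infty(-1,1)$ such that $\sum_{k\ge0}\chi(\cdot-k)=1$ on
$[0,\infty)$, and set
$$\rho_k(z,z')=\rho(z,z')\,\chi(S(z,z')-k),\quad k=0,1,2,\dots$$
for $t>s$, and $\rho_k=0$ for $t\le s$. We denote by $\beta_k$ any number of
the form
$$\beta_k=c(1+k)^le^{-k},$$
where $c$ and $l$ do not depend on $k$ and may change from line to line. The
matrix $Q$ is Lipschitz continuous in $s$ and $t$. Differentiating \eqref{rho}
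we find, for $0\le m\le4$,
\begin{equation}\label{ker}
|\D_x^m\rho_k|+\tau|\partial_s\D_x^m\rho_k|+\tau|\partial_t\D_x^m\rho_k|
\le\beta_k\,\tau^{-(n+m)/2}.
\end{equation}
Moreover $\rho_k$ vanishes unless $S<k+1$, and in that region
\begin{equation}\label{supp}
\sqrt\tau\le d(z,z')\le c\sqrt{(k+1)\tau}.
\end{equation}
Let $H$ be an entry of the matrix $\D_x^2\rho_k$, and define
$$T^*h(z)=\sup_{t_0>s}\Big|\int_{\{t>t_0\}}H(z,z')h(z')\dd z'\Big| .$$
The function $T^*h$ is lower semicontinuous.

\begin{lemma}\label{cz}
With respect to the Lebesgue measure, $T^*$ is bounded in $L^p$ and is of weak
type $(1,1)$ with constant $\beta_k$.
\end{lemma}
\begin{proof}
The kernel $H$ depends on $x,y$ only through $x-y$. By \eqref{ker} with $m=0$
and $m=4$, and by \eqref{supp}, its Fourier transform in this variable is
bounded by
$$\beta_k|\xi|^2\min\{1,(\tau|\xi|^2)^{-2}\}.$$
The integral of this function over $\tau>0$ is $2\beta_k$. By Young's
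inequality in time and Plancherel's theorem, $H$ defines an operator of norm at
most $\beta_k$ in $L^2(\R^{1+n})$. By \eqref{ker} and \eqref{supp},
$$|H|+d\,(|\D_xH|+|\D_yH|)+d^2(|\partial_sH|+|\partial_tH|)
\le\beta_k\,d^{-n-2},\quad d=d(z,z').$$
So it is a Calder\'on-Zygmund operator for the distance $d$. Its maximal
truncation $T^{**}$, defined by means of the sets $\{d>r\}$, is bounded in
$L^p$ and is of weak type $(1,1)$ with constant $\beta_k$, see
\cite[Chapter I, \S\S5, 7]{Ste93}. On the support of $H$, the sets
$\{\tau>r^2\}$ and $\{d>r\}$ differ only where $r<d\le c\sqrt{k+1}\,r$. Hence
$T^*h\le T^{**}h+\beta_kMh$.
\end{proof}

The usual weighted estimate bounds $T^*h$ by $Mh$. This is of no use here,
since $M$ need not be bounded in $L^p(w)$. The next lemma replaces $M$ by
$M_R$.

\begin{lemma}\label{good}
Let $R=(1+c_0\eta)(k+2)$. Then
$\|T^*h\|_{L^p(W)}\le\beta_k\|M_Rh\|_{L^p(W)}$.
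\end{lemma}
\begin{proof}
For $\lambda>0$ the set $O=\{T^*h>\lambda\}$ is open and has finite measure. By
the Whitney covering lemma it is covered by cylinders $C_j=C_{r_j}(z_j)$, with
${\rm dist}(z_j,O^c)=2\Lambda r_j$, such that the sets $\Lambda C_j\subset O$
have bounded overlap. Fix $j$, write $z_j=(s_j,x_j)$, and choose $z^*\notin O$
with $d(z_j,z^*)=2\Lambda r_j$. Set
$$t_1=s_j+(6\Lambda r_j/\eta)^2 .$$
We treat the times after $t_1$ and before $t_1$ separately.

Let $z\in C_j$ and $t>t_1$. Then $d(z,z^*)<3\Lambda r_j\le\eta\sqrt{t-s^*}$,
where $s^*$ is the time of $z^*$. By Lemma \ref{stab}, $S(z^*,z')<k+1$ implies
$S(z,z')<R$. Together with \eqref{ker} this gives
$$|H(z,z')-H(z^*,z')|\le\beta_k\,r_j\,(t-s)^{-(n+3)/2}\,1_{\{S(z,z')<R\}} .$$
We integrate against $|h|$ and use \eqref{slab} with $\ell=2^ir_j^2$, $i\ge0$.
Since $T^*h(z^*)\le\lambda$, we get
\begin{equation}\label{far}
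T^*h(z)\le T^*(h1_{\{t<t_1\}})(z)+\lambda+\beta M_Rh(z),\quad z\in C_j,
\end{equation}
where $\beta$ is a number of the form $\beta_k$. We fix $\beta$ so large that
it also exceeds $R^{n/2}$ times the weak type constant of Lemma \ref{cz}.

For $0<\gamma<1$ let
$$E_j=\{z\in C_j:\ T^*h(z)>3\lambda,\ \beta M_Rh(z)\le\gamma\lambda\}.$$
Let $Y$ be the open set of all $z'$ such that $s<t<t_1$ and $S(z,z')<R$ for
some $z\in E_j$. For $z\in E_j$ the function $H(z,\cdot)$ vanishes on
$\{t<t_1\}\setminus Y$. Hence \eqref{far} gives
\begin{equation}\label{near}
T^*(h1_Y)>\lambda\quad\text{on }E_j .
\end{equation}
By the definition of $M_R$, each $z'\in Y$ is the center of a cylinder of
radius at most $cr_j$ on which the average of $|h|$ does not exceed
$\gamma\lambda/\beta$. All these cylinders lie in a set of measure
$cR^{n/2}|C_j|$. We apply the Vitali lemma to the concentric cylinders that are
five times smaller, and we obtain
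$$\int_Y|h|\le cR^{n/2}\frac{\gamma\lambda}{\beta}|C_j| .$$
By \eqref{near} and Lemma \ref{cz}, $|E_j|\le c\gamma|C_j|$. H\"older's
inequality and Lemma \ref{rhi}(b) then give
$W(E_j)\le c\gamma^{\eps/(1+\eps)}W(\Lambda C_j)$. Summing over $j$,
$$W(\{T^*h>3\lambda\})\le c\gamma^{\eps/(1+\eps)}W(\{T^*h>\lambda\})
+W(\{\beta M_Rh>\gamma\lambda\}),$$
with $c$ independent of $k$. We choose $\gamma$ such that
$3^pc\gamma^{\eps/(1+\eps)}\le1/2$, multiply by $\lambda^{p-1}$ and integrate.
The first term on the right can be absorbed, because $W$ is bounded and
$T^*h\in L^p$.
\end{proof}

\begin{proposition}\label{suff}
Let $w$ be any weight on $\Sigma_0$ that satisfies \eqref{Ap} for all
$z,z'\in\Sigma_0$ with $s<t$. Let $h\in L^q(\Sigma)$, $1<q<\infty$, vanish
outside $\Sigma_0$. Then the solution of \eqref{cp} satisfies
$$\|\D_x^mu\|_{L^p(\Sigma_0,w)}\le c\,|I|^{1-m/2}\|h\|_{L^p(\Sigma_0,w)},
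\quad m=0,1,2,$$
where $c$ depends only on $n,p,\mu_0,\theta,\delta,K$.
\end{proposition}
\begin{proof}
By the remark after Lemma \ref{trunc} we may assume \eqref{bdd}. Set
$R_k=(1+c_0\eta)(k+2)$. For $m=0,1$ we use \eqref{sol}, \eqref{ker}, and
\eqref{slab} with $\ell=2^{-i}|I|$, $i\ge1$. We obtain
$$|\D_x^mu|\le|I|^{1-m/2}\sum_{k\ge0}\beta_kM_{R_k}h\quad\text{in }\Sigma .$$
By Plancherel's theorem, $-\D_x^2u$ is the $L^2$ limit of
$\int_{\{t>s+r\}}\D_x^2\rho\,h\dd z'$ as $r\to0$. So $|\D_x^2u|$ is bounded
a.e.\ by the sum of the functions $T^*h$ over all $k$ and all the entries of
$\D_x^2\rho_k$. By Lemmas \ref{good} and \ref{max}, for $m=0,1,2$ we get
$$\|\D_x^mu\|_{L^p(\Sigma_0,w)}\le c\,|I|^{1-m/2}
\sum_{k\ge0}(1+k)^le^{-k}e^{\theta_1(1+c_0\eta)k}\,\|h\|_{L^p(\Sigma_0,w)} .$$
The series converges by \eqref{eta}.
\end{proof}

\section{Proof of Theorem \ref{main1}}

The sufficiency of \eqref{Ap} is Proposition \ref{suff} with $\Omega=\R^n$. The
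necessity rests on two lemmas. The first one is stated for $a=a(t,x)$, in view
of the next section.

\begin{lemma}\label{pert}
Assume that $\cG$ satisfies \eqref{mr}. There is $\eps_0>0$ with the following
property. Let $a'$ be measurable and symmetric with
$\|a'-a\|_\infty\le\eps_0$, and let $\cG'$ be the corresponding operator. For
each $h\in L^2(\Sigma)$ the problem $\cG'u=h$, $u(T_2,\cdot)=0$ has a unique
solution in $W^{1,2}_2(\Sigma)$, and
\begin{equation}\label{pertest}
\|\D_x^2u\|_{L^p(w)}\le2C\|h\|_{L^p(w)},\qquad
\|u\|_{W^{1,2}_2(J\times\R^n)}\le c\|h\|_{L^2(J\times\R^n)}
\end{equation}
for every interval $J=(s,T_2)\subset I$. If $a=a(t)$, then $\eps_0$ depends
only on $n,\mu_0,C$.
\end{lemma}
\begin{proof}
Denote the solution of \eqref{cp} by $\cG^{-1}h$, and set
$\mathcal Th=\frac12\trace((a'-a)\D_x^2\cG^{-1}h)$. If $\eps_0$ is small,
$\mathcal T$ has norm at most $1/2$ in $L^2(\Sigma)$, and
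$\|\mathcal Th\|_{L^p(w)}\le\frac12\|h\|_{L^p(w)}$ for $h\in L^2(\Sigma)$. The
series $h'=\sum_{j\ge0}(-\mathcal T)^jh$ converges in $L^2(\Sigma)$, and
$\|h'\|_{L^p(w)}\le2\|h\|_{L^p(w)}$. The function $u=\cG^{-1}h'$ solves the
problem and satisfies the first estimate. The second estimate holds for $\cG$
with $c$ independent of $J$. By absorption it holds for $\cG'$, and it implies
uniqueness. If $a=a(t)$, the $L^2$ norm of $\D_x^2\cG^{-1}$ is at most
$2/\mu_0$ by Plancherel's theorem.
\end{proof}

For $a=a(t)$ we denote by $\rho^\kappa$ the density \eqref{rho} associated with
$\kappa a$, while $S$ and $Q$ still refer to $a$. The Hessian of $\rho^\kappa$
changes sign, and for this reason we use two values of $\kappa$.

\begin{lemma}\label{lower}
Let $a=a(t)$ and $1<\kappa_1<\kappa_2\le2$. There are $\theta\in(0,1)$,
$\delta\in(0,1/2]$ and $c>0$, depending only on $n,\mu_0,\kappa_1,\kappa_2$,
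with the following property. Given $z,z'$ with $s<t$, set $r=\delta\sqrt\tau$.
Then for one of the values $\kappa\in\{\kappa_1,\kappa_2\}$ and for every
bounded $h\ge0$ vanishing outside $C_r(z')$,
$$\Big|\int\D_x^2\rho^\kappa(\zeta,\zeta')h(\zeta')\dd\zeta'\Big|
\ge c\,\tau^{-1-n/2}e^{-\theta S(z,z')}\|h\|_{L^1},\quad\zeta\in C_r(z).$$
\end{lemma}
\begin{proof}
Write $S=S(z,z')$. The affine functions $2S/\kappa_i-n$, $i=1,2$, have no
common zero. So we can choose $\kappa$ such that
$|2S/\kappa-n|\ge c_1(1+S)$, where $c_1>0$ depends only on
$n,\kappa_1,\kappa_2$. With the notation of Lemma \ref{stab} and
$\xi=Q_1^{-1}(y_1-x_1)$, we have
$$\trace\big(Q\,\D_x^2\rho^\kappa(\zeta,\zeta')\big)
=\kappa^{-1}\rho^\kappa(\zeta,\zeta')
\big[\kappa^{-1}\langle Q\xi,\xi\rangle-\trace(QQ_1^{-1})\big].$$
By \eqref{pertQ}, for $\zeta\in C_r(z)$ and $\zeta'\in C_r(z')$ the bracket
differs from $2S/\kappa-n$ by at most $c\delta(1+S)$. If $\delta$ is small, it
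has constant sign and modulus at least $c_1/2$. By Lemma \ref{stab},
$$\rho^\kappa(\zeta,\zeta')\ge c\,\tau^{-n/2}e^{-\theta S},\qquad
\theta=(1+c_0\delta)/\kappa_1,$$
and $\theta<1$ if $\delta$ is small. Since $\|Q\|\le\tau/\mu_0$, the statement
follows.
\end{proof}

Now assume \eqref{mr}. Fix $1<\kappa_1<\kappa_2\le2$ such that
$\|(\kappa_2-1)a\|_\infty\le\eps_0$. Given $z,z'\in\Sigma$ with $s<t$, let
$\kappa$ and $r$ be as in Lemma \ref{lower}, and for $j\ge1$ set
\begin{equation}\label{test}
h=\min\{\sigma,j\}\,1_{C_r(z')\cap\Sigma}.
\end{equation}
Since $h^{p-1}w\le1$, we have $\|h\|_{L^p(w)}^p\le\|h\|_{L^1}$. We apply Lemma
\ref{pert} with $a'=\kappa a$. The solution is given by \eqref{sol} with
$\rho^\kappa$ in place of $\rho$, so Lemma \ref{lower} yields
\begin{equation}\label{testing}
c\,\tau^{-1-n/2}e^{-\theta S(z,z')}\|h\|_{L^1}\,w(C_r(z))^{1/p}
\le2C\|h\|_{L^1}^{1/p}.
\end{equation}
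Dividing by $\|h\|_{L^1}^{1/p}$ and letting $j\to\infty$ we obtain \eqref{Ap}.
The constants depend only on $n,p,\mu_0,C$. \qed

\begin{corollary}\label{lag}
For a weight $w$ on $\R^{1+n}$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] For some $\kappa>0$, the operator $\partial_t+\kappa\Delta$ has
maximal $L^p(w)$ regularity on all bounded intervals, with a common constant.
\item[(b)] There are $\delta\in(0,1/2]$ and $K>0$ such that
$$w(C_r(z))^{1/p}\sigma(C_r(z'))^{1/p'}\le Kr^{n+2},\quad r=\delta\sqrt{t-s},$$
whenever $s<t$ and $|y-x|^2\le t-s$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main1} shows that (a) implies (b). Conversely, assume (b). Let
$z,z'$ be arbitrary with $s<t$. Set $r=\sqrt\tau/2$ and let $m$ be the least
integer such that $m\ge4(1+|y-x|^2/\tau)$. Given $\zeta\in C_r(z)$ and
$\zeta'\in C_r(z')$, divide the segment between them into $m$ equal parts.
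Statement (b) applies to each pair of consecutive points, with a common radius
$r_1$ comparable to $\sqrt{\tau/m}$. We multiply these $m$ inequalities. At the
intermediate points we use H\"older's inequality
$|C|\le w(C)^{1/p}\sigma(C)^{1/p'}$. We get
$$w(C_{r_1}(\zeta))^{1/p}\sigma(C_{r_1}(\zeta'))^{1/p'}\le c^mr_1^{n+2}.$$
Each of $C_r(z)$, $C_r(z')$ is covered by $cm^{1+n/2}$ such cylinders. Hence
$$w(C_r(z))^{1/p}\sigma(C_r(z'))^{1/p'}\le c\,\tau^{1+n/2}e^{c|y-x|^2/\tau}.$$
For $\partial_t+\kappa\Delta$ we have $S=|y-x|^2/(4\kappa\tau)$. So \eqref{Ap}
holds with $\theta=1/2$ if $\kappa$ is small.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Let $\omega$ be a modulus of continuity of $a$ with respect to $x$. For
$x_0\in\R^n$ we denote by $S_{x_0}$ the function \eqref{S} associated with the
matrix $a(\cdot,x_0)$. Thus $S(z,z')=S_x(z,z')$, and
\begin{equation}\label{freeze}
S(z,z')\le\big(1+c\,\omega(|x-x_0|)\big)S_{x_0}(z,z').
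\end{equation}

\subsection{Sufficiency}
We write $\cG_b=\cG+\langle b,\D_x\rangle$ and we first prove \eqref{full} for
$h\in L^q(\Sigma)$, $1<q<\infty$. By Lemma \ref{trunc} and the remark after it
we may assume \eqref{bdd}. Then $u\in W^{1,2}_p(\Sigma)$, and all the norms
below are finite.

Let $0<r_1\le\min\{1,r_0/2\}$, and let $J\subset I$ be an interval of length
$\ell\le r_1^2$. We denote by $\|\cdot\|$ the norm of $L^p(J\times\R^n,w)$, and
we set
$$\|v\|_*=\sum_{m=0}^2\ell^{m/2-1}\|\D_x^mv\| .$$
Let $v\in W^{1,2}_p(J\times\R^n)$ vanish at the right endpoint of $J$. Take a
smooth partition of unity $(\psi_j)$ in $\R^n$, with uniformly bounded first
and second derivatives, subordinate to balls $\Omega_j=B(x_j,r_1)$ with bounded
overlap. Let $\cG_j$ be the operator with matrix $a(\cdot,x_j)$.

By \eqref{freeze}, if $r_1$ is small then $w$ satisfies \eqref{Ap} on
$J\times\Omega_j$ with $S_{x_j}$ in place of $S$ and with $(1+\theta)/2$ in
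place of $\theta$. Proposition \ref{suff} gives
$$\|\psi_jv\|_*\le c\|\cG_j(\psi_jv)\|,$$
with $c$ independent of $r_1$, $\ell$ and $j$. Moreover,
$$|\cG_j(\psi_jv)|\le|\psi_j\cG_bv|+c\,\omega(r_1)|\D_x^2(\psi_jv)|
+c(r_1)1_{\Omega_j}(|v|+|\D_xv|).$$
We fix $r_1$ so small that the second term can be absorbed. Summing the $p$-th
powers over $j$ we get
$$\|v\|_*\le c\big(\|\cG_bv\|+\|v\|+\|\D_xv\|\big)
\le c\big(\|\cG_bv\|+2\ell^{1/2}\|v\|_*\big),$$
with $c$ independent of $\ell$. Hence there is $\ell_0>0$ such that
\begin{equation}\label{short}
\|v\|_*\le c\|\cG_bv\|\quad\text{if }\ell\le\ell_0 .
\end{equation}

Taking $v=u$ we obtain \eqref{full} on $(T_2-\ell_0,T_2)\cap I$. Suppose that
\eqref{full} is known on $(s,T_2)$, with $s\le T_2-\ell_0$. We apply
\eqref{short} on $J=(s-\ell_0/2,s+\ell_0/2)\cap I$ to $v=\chi(t)u$, where
$\chi$ is smooth, $\chi=1$ for $t\le s$ and $\chi(s+\ell_0/2)=0$. In
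$\cG_bv=\chi h+\chi'u$ the last term has already been estimated. After finitely
many steps we get \eqref{full} on $I$. In particular \eqref{mr} holds.

Now let $h\in L^p(w)$. By \eqref{Ap}, $\sigma$ is locally integrable in
$(T_1,T_2]\times\R^n$. We apply Lemma \ref{rhi}(b) to the weights $w_N$ on the
sets $J\times\Omega_j$ and let $N\to\infty$. This shows that $\sigma^{1+\eps}$
is also locally integrable there. By H\"older's inequality, for some $q>1$ we
have the continuous embedding
$$L^p(w)\subset L^q_{\rm loc}((T_1,T_2]\times\R^n).$$
Since $L^2(\Sigma)\cap L^p(w)$ is dense in $L^p(w)$, estimate \eqref{full}
gives the existence of a solution.

To prove uniqueness, let $u$ be a solution with $h=0$. Let
$\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near $0$.
For each $s\in I$, the function $\chi_Ru$ belongs to
$W^{1,2}_q((s,T_2)\times\R^n)$, and
$|\cG_b(\chi_Ru)|\le cR^{-1}(|u|+|\D_xu|)$ for $R\ge1$. Applying \eqref{full}
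on $(s,T_2)$ and letting $R\to\infty$ we get $u=0$.

\subsection{Necessity}
Assume \eqref{mr}. With $\eps_0$ from Lemma \ref{pert}, fix
$1<\kappa_1<\kappa_2\le2$ and $r_1\in(0,1)$ such that
$$\|(\kappa_2-1)a\|_\infty+2\omega(3r_1)\le\eps_0 .$$
Let $z,z'\in\Sigma$ satisfy \eqref{loc}, with $r_0\le r_1/2$ to be chosen. We
apply Lemma \ref{lower} to the matrix $a(\cdot,x)$, obtaining $\kappa$ and $r$,
and we define $h$ by \eqref{test}. Both $C_r(z)$ and $C_r(z')$ lie in
$\R\times B(x,r_1)$. Set
$$a'(\cdot,\xi)=\left\{\begin{array}{ll}
\kappa a(\cdot,x),&|\xi-x|<3r_1,\\[1mm]
\kappa a(\cdot,\xi),&|\xi-x|\ge3r_1 .
\end{array}\right.$$
Let $u$ be the solution of $\cG'u=h$ given by Lemma \ref{pert}. Let $v$ be the
solution of $\cG_0v=h$, $v(T_2,\cdot)=0$, where $\cG_0$ has the matrix
$\kappa a(\cdot,x)$. We shall show that $\D_x^2(u-v)$ is negligible in
$C_r(z)$.

Let $J=(s-r^2,T_2)\cap I$. The function $\cG'(u-v)=(\cG_0-\cG')v$ vanishes
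where $|\xi-x|<3r_1$. For times in $J$, formula \eqref{sol} for $v$ involves
only time differences less than $2\tau$. The Gaussian decay of
$\D_x^2\rho^\kappa$ and \eqref{pertest} therefore give
$$\|u-v\|_{W^{1,2}_2(J\times\R^n)}\le c\|(\cG_0-\cG')v\|_{L^2(J\times\R^n)}
\le c\,e^{-c_2r_1^2/\tau}\|h\|_{L^1},$$
where $c_2>0$ depends only on $\mu_0$, and $c$ does not depend on $z$, $z'$,
$r_0$ or $h$.

Let $\chi\in C_c^\infty(B(x,3r_1))$ equal $1$ on $B(x,2r_1)$. The function
$\cG_0(\chi(u-v))$ is supported where $2r_1\le|\xi-x|\le3r_1$, and its norm in
$L^2(J\times\R^n)$ satisfies the same bound. The kernel $\D_x^2\rho^\kappa$ is
bounded where the space variables are at distance at least $r_1$. Using
\eqref{sol} again we get
$$|\D_x^2(u-v)|\le c\,e^{-c_2r_1^2/\tau}\|h\|_{L^1}
\quad\text{in }C_r(z)\cap\Sigma .$$
On the other hand, by Lemma \ref{lower},
$$|\D_x^2v|\ge c'\tau^{-1-n/2}e^{-\theta S(z,z')}\|h\|_{L^1}
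\quad\text{in }C_r(z)\cap\Sigma,$$
and $S(z,z')\le r_0^2/(2\mu_0\tau)$. We choose $r_0$ such that
$r_0^2\le2\mu_0c_2r_1^2$ and $2c\,r_0^{n+2}\le c'$. Then
$|\D_x^2u|\ge\frac12|\D_x^2v|$ in $C_r(z)\cap\Sigma$. So \eqref{testing} holds,
and \eqref{Ap} follows as in Section 4. \qed

\section{Proof of Theorem \ref{main3}}

Recall that we have reduced to $A=0$, $f=0$. We denote by $\tilde P_{s,t}$ the
transition evolution operator of \eqref{sde}, and by $\tilde S$ the function
$S$ associated with $\tilde a$. By \cite[Theorem 1.2]{MPZ21}, equation
\eqref{sde} has a unique weak solution, and for $s<t$ in $I$ it has a
transition density $\tilde\rho$ such that
\begin{equation}\label{aronson}
c^{-1}\tau^{-n/2}e^{-c|y-x|^2/\tau}\le\tilde\rho(z,z')
\le c\,\tau^{-n/2}e^{-|y-x|^2/(c\tau)} .
\end{equation}
In particular the density $w$ exists and is a weight. We need the lower bound
with an almost optimal exponent. It is obtained by the change of measure that
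is customary in large deviations.

\begin{lemma}\label{girs}
For every $\eps>0$ there are $r_0,c>0$ such that, if $z,z'\in\Sigma$ satisfy
\eqref{loc} and $E\subset B(y,\sqrt\tau)$ is a Borel set, then
$$\tilde P_{s,t}1_E(x)\ge c\,\tau^{-n/2}e^{-(1+\eps)\tilde S(z,z')}|E| .$$
\end{lemma}
\begin{proof}
Write $\tilde S=\tilde S(z,z')$ and assume $r_0\le1$. For $\eps_1\in(0,1/2)$
set $t_1=t-\eps_1\tau$ and $Q_1=\int_s^{t_1}\tilde a(r,x)\dd r$. Define the
path $\gamma$ on $[s,t_1]$ by
$$\gamma(s)=x,\qquad \gamma'(r)=\tilde a(r,x)Q_1^{-1}(y-x).$$
Then $\gamma(t_1)=y$ and $|\gamma'|\le c|y-x|/\tau$. Let $X$ solve \eqref{sde}
with $X_s=x$, and set
$$H_r=\tilde a(r,X_r)^{-1/2}\big(\gamma'(r)-\tilde b(r,X_r)\big).$$
This process is bounded, and $\int_s^{t_1}|H|^2\le c(1+\tilde S)$. By
Girsanov's theorem, $W'=W-\int_s^\cdot H$ is a Brownian motion on $[s,t_1]$
under a probability $\mathbb Q$ such that
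$$\frac{{\rm d}\mathbb P}{{\rm d}\mathbb Q}
=\exp\Big(-\int_s^{t_1}\langle H,{\rm d}W'\rangle
-\frac12\int_s^{t_1}|H|^2\Big).$$
Moreover, $X-\gamma=\int_s^\cdot\tilde a(r,X_r)^{1/2}\dd W'$. By Doob's
inequality there is $L$, independent of $z,z',\eps_1,r_0$, such that the event
$$\sup_{[s,t_1]}|X-\gamma|\le L\sqrt\tau,\qquad
\Big|\int_s^{t_1}\langle H,{\rm d}W'\rangle\Big|\le L(1+\tilde S)^{1/2}$$
has $\mathbb Q$-probability at least $1/2$. On this event $|X_r-x|\le cr_0$.
If $r_0$ is small, depending on $\eps_1$, the continuity of $\tilde a$ gives
$$\frac12\int_s^{t_1}|H|^2
\le\frac{1+\eps_1}2\langle Q_1^{-1}(y-x),y-x\rangle+c(\eps_1)
\le(1+c\eps_1)\tilde S+c(\eps_1).$$
Choosing $\eps_1$ small we obtain
$$\mathbb P\big(|X_{t_1}-y|\le L\sqrt\tau\big)\ge c\,e^{-(1+\eps)\tilde S}.$$
By \eqref{aronson}, $\tilde P_{t_1,t}1_E\ge c\,\tau^{-n/2}|E|$ on the closed
ball of center $y$ and radius $L\sqrt\tau$. The statement follows from the
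Markov property.
\end{proof}

We prove (a). Fix $\eps>0$ such that $\theta:=(1+\eps)^2\vartheta<1$. Let
$z,z'\in\Sigma$ satisfy \eqref{loc} and let $r=\delta\sqrt\tau$. If $\delta$
and $r_0$ are small, then by Lemma \ref{stab} and by \eqref{freeze}, applied to
$\tilde a$,
$$\tilde S(\zeta,\zeta')\le(1+\eps)\big(1+\tilde S(z,z')\big),
\quad\zeta\in C_r(z)\cap\Sigma,\ \zeta'\in C_r(z')\cap\Sigma .$$
Let $s_1,t_1\in I$ with $|s_1-s|<r^2$, $|t_1-t|<r^2$, and let
$E\subset B(y,r)$ be a Borel set. By \eqref{esm} and Lemma \ref{girs},
$$\mu_{t_1}(E)\ge\int_{B(x,r)}\tilde P_{s_1,t_1}1_E\dd\mu_{s_1}
\ge c\,\tau^{-n/2}e^{-(1+\eps)^2\tilde S(z,z')}|E|\,\mu_{s_1}(B(x,r)).$$
Integrating with respect to $s_1$ we find
$$w\ge c\,\tau^{-1-n/2}e^{-(1+\eps)^2\tilde S(z,z')}\,w(C_r(z))
\quad\text{a.e.\ in }C_r(z')\cap\Sigma .$$
Therefore
$$w(C_r(z))^{1/p}\sigma(C_r(z'))^{1/p'}
\le c\,\tau^{1+n/2}e^{(1+\eps)^2\tilde S(z,z')/p}.$$
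The inequality $a\le\vartheta p\,\tilde a$ implies
$\tilde S\le\vartheta p\,S$. So \eqref{Ap} holds for the pairs \eqref{loc},
with constants that do not depend on $(\mu_t)$, and Theorem \ref{main2}
applies.

We prove (b). By \eqref{esm}, the measures $\mu_t$ have a common mean, which we
may take to be $0$, and their covariances satisfy
$$\Gamma(t)=\Gamma(s)+\tilde Q,\qquad \tilde Q=\int_s^t\tilde a(r)\dd r .$$
In particular $\Gamma$ is Lipschitz continuous and positive definite in $I$.
By Theorem \ref{main1}, \eqref{Ap} holds for some $\theta<1$. Fix $s<t$ in $I$
and $\xi\in\R^n$, and set
$$z_j=(s,j\Gamma(s)\xi),\qquad z_j'=(t,j\Gamma(t)\xi).$$
As $j\to\infty$ we have
\begin{align*}
\log w&=-\tfrac12j^2\langle\Gamma(s)\xi,\xi\rangle+O(1)
\quad\text{in }C_{1/j}(z_j),\\
\log w&=-\tfrac12j^2\langle\Gamma(t)\xi,\xi\rangle+O(1)
\quad\text{in }C_{1/j}(z_j').
\end{align*}
Moreover $S(z_j,z_j')=\frac12j^2\langle Q^{-1}\tilde Q\xi,\tilde Q\xi\rangle$.
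We take logarithms in \eqref{Ap}, divide by $j^2$ and let $j\to\infty$. This
gives
$$\langle\tilde Q\xi,\xi\rangle
\le\theta p\,\langle Q^{-1}\tilde Q\xi,\tilde Q\xi\rangle,\quad\xi\in\R^n .$$
Hence $\tilde Q^{-1}\le\theta p\,Q^{-1}$, that is
$\int_s^ta\le\theta p\int_s^t\tilde a$. Since $s<t$ are arbitrary,
$a\le\theta p\,\tilde a$ a.e.\ in $I$. \qed

\end{document}
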